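\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathcal I}
\newcommand{\F}{\mathcal F}
\newcommand{\prob}{\texttt{Probed}}
\newcommand{\opt}{\E[\texttt{OPT}]}
\newcommand{\del}{\E[\texttt{DEL}]}
\newcommand{\one}[1]{\mathbf{1}\{#1\}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}

\title{A Short Proof for Delegated Pandora's Box}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the delegated Pandora's box problem, a principal relies on a self-interested agent to carry out a costly search and propose a feasible set of the elements found. Bechtel, Dughmi, and Patel showed that if the constraint has an $\alpha$-selectable greedy online contention resolution scheme and the principal may divide the probing costs, then delegation retains an $\alpha/2$ fraction of the principal's optimal utility. We give a short, self-contained proof, which also improves $\alpha/2$ to $\alpha$. We read the acceptable outcomes off the principal's optimal search policy, and we settle the agent's incentives by exhibiting one best response. The proof needs no cap values, thresholds, or prophet inequalities. Its one lemma also yields the other two theorems of that paper, on the binary and free-agent models.
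\end{abstract}

\section{Introduction}

We revisit the delegation of search when each observation has a price. Kleinberg and Kleinberg \cite{KK} studied a principal who commits to a set of acceptable solutions and then leaves an agent to find one. Bechtel, Dughmi, and Patel \cite{BDP} took the search to be a combinatorial version of Weitzman's Pandora's box problem \cite{Weitzman,Singla}. For example, a firm may ask a recruiter to fill several positions. Interviews are expensive, and the two parties value the candidates differently.

How much the firm loses depends on who pays for the interviews. Three arrangements are studied in \cite{BDP}:
\begin{itemize}
\item In the \emph{standard model}, both parties are charged for every probe.
\item In the \emph{free-agent model}, only the principal is charged.
\item In the \emph{shared-cost model}, the principal decides how each cost is divided.
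\end{itemize}
That paper proves one theorem for each arrangement. We take the shared-cost theorem as the main one, since it gives a constant factor with neither a discount nor a restriction on the distributions, and it has the longest proof. We reprove all three theorems. We do not revisit the paper's impossibility results or its separate proposition on uniform matroids.

\subsection*{Our Models and Results}

Our models are those of \cite{BDP}. Suppose the constraint has an $\alpha$-selectable greedy online contention resolution scheme (OCRS). Theorem 6.1 of \cite{BDP} gives an $\alpha/2$-factor strategy in the shared-cost model. Its proof truncates the values at their caps, applies an upper bound of Singla \cite{Singla}, and solves a concave program to get thresholds. It then invokes the prophet inequality of \cite{FSZ} and a reduction from online Pandora's box problems to prophet inequalities \cite{EHLM}. Finally it treats three cases, the last of which discards a class of elements and loses a factor of two. We know of no other published proof.

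We obtain the factor $\alpha$ in two steps. The first (Lemma~\ref{lem:filter}) replaces the caps, the thresholds, and both reductions. Once the values of all other elements are fixed, the optimal policy either ignores element $i$, or probes it and keeps it on some set of values. We sample the other values and declare that set acceptable.

The second step (Theorem~\ref{thm:shared}) replaces the three cases. We charge the agent for each element as much as the element can be worth to the agent, up to its full cost. Every element is then either free to the principal or of no net use to the agent. It is therefore optimal for the agent to search selfishly among the free elements and afterwards to fill up the solution greedily. The principal does not pay for the first phase, and the second phase never discards an acceptable outcome that it probes.

These two steps are the whole proof, and they use only the definition of an OCRS. The lemma also gives the binary-model theorem (Theorem~\ref{thm:binary}) and the free-agent theorem (Theorem~\ref{thm:free}). In an appendix, which nothing else depends on, we combine the second step with a recent prophet inequality \cite{ABHM} to show that the shared-cost delegation gap of matroids is exactly $1/2$.

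\subsection*{Additional Discussion of Related Work}

The closest work is \cite{BDP}. From it we take the general form of the mechanism, the two cost shares (used there in separate cases), and derandomization by averaging. The observation that greedy schemes suit delegation, because an agent proposes a maximal set, is due to Bechtel and Dughmi \cite{BD}.

Our lemma adapts familiar ideas. Gupta and Nagarajan \cite{GN} apply contention resolution to a relaxation of the optimal probing policy. Ezra, Feldman, Gravin, and Tang \cite{EFGT} consult an optimal solution on resampled values. Ex-ante relaxations for costly search appear in \cite{BLW}. The amortization of costs in Section~\ref{sec:binary} is that of \cite{KWW,KK,Singla}. Optimal matroid prophet inequalities with fixed thresholds and a restricted matroid were obtained by Kalantarzadeh and Pashkovich \cite{KP} and, against an almighty adversary, by Abdi, Banihashem, Hajiaghayi, and Mittal \cite{ABHM}. The latter also treat delegation, without probing costs.

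\section{Preliminaries}

\subsection{Pandora's Box}

Let $E$ be a finite set and $\I\subseteq 2^E$ a downward-closed family of feasible sets. We delete any element that lies in no feasible set. Element $i$ has a probing cost $c_i\ge0$ and a random \emph{outcome} $(X_i,Y_i)$, consisting of its values to the principal and to the agent. Values are nonnegative with finite means, and the outcomes of different elements are independent. We write $X(S)=\sum_{i\in S}X_i$, and similarly for other vectors.

A \emph{policy} adaptively probes a set $\prob$, learning each outcome as it goes, and then selects a feasible set $S\subseteq\prob$. The principal's optimal non-delegated utility $\opt$ is the maximum of $\E[X(S)-c(\prob)]$ over all policies. By backward induction, optimal policies exist and may be taken deterministic, both here and in the agent's problems below. Utilities are additive, so we may speak of the expected \emph{contribution} of each element.

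A policy knows nothing about the outcome of $i$ when it decides to probe $i$. Thus the event $i\in\prob$ is determined by the other outcomes and the policy's coins. For any integrable function $W_i$ of the outcome of $i$, it follows that
\begin{equation}\label{eq:blind}
\E[W_i\one{i\in\prob}]=\Pr[i\in\prob]\cdot\E[W_i].
\end{equation}

\subsection{Selectable Greedy OCRS}

Let $P_\I$ be the convex hull of the indicator vectors of feasible sets. Given a downward-closed family $\F\subseteq\I$ and a set $R\subseteq E$, call $i$ \emph{selectable} if $I\cup\{i\}\in\F$ for every $I\in\F$ with $I\subseteq R$. Sets $I$ that contain $i$ pass this test trivially, so selectability depends only on $\F$ and $R\setminus\{i\}$.

\begin{definition}[\cite{FSZ}]
An \emph{$\alpha$-selectable greedy OCRS} for $P_\I$ assigns to each $q\in P_\I$ a possibly random downward-closed family $\F\subseteq\I$ with the following property. If $R$ is independent of $\F$ and contains each $i$ independently with probability $q_i$, then every element is selectable with probability at least $\alpha$.
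\end{definition}

Feldman, Svensson, and Zenklusen \cite{FSZ} construct such schemes with $\alpha=1/4$ for matroids, $\alpha=1/(2e)$ for matchings, and $\alpha=3/2-\sqrt2$ for knapsacks. In their matroid scheme $\F$ is always a matroid: it is a direct sum of minors, restricted to a random subset of the elements. We use these constructions only for Theorem~\ref{thm:binary} and Corollaries~\ref{cor:free} and~\ref{cor:shared}.

\section{Delegation Model}

The principal, who knows the distributions, commits to a deterministic collection of acceptable solutions. A solution is a feasible set together with its outcomes. The agent runs a policy and proposes its selected set $S$, whose outcomes cannot be misreported. If the proposal is acceptable, the principal receives $X(S)$ and the agent receives $Y(S)$. A rejected proposal has the same effect as proposing $\emptyset$, so we may assume that all proposals are acceptable. In the standard model, each party also pays $c(\prob)$. As in \cite{BDP}, instances satisfy $\E[X_i]>c_i$ and $\E[Y_i]>c_i$, although the proof of the main theorem uses neither condition.

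\subsection{Delegation Gap}

A \emph{best response} is a policy that maximizes the agent's expected utility. We write $\del$ for the principal's expected utility when the agent best responds and breaks ties in the principal's favor. To bound $\del$ from below, it is therefore enough to exhibit one good best response.

Favorable tie-breaking is part of the free-agent model in \cite{BDP}, and it is used in the shared-cost proof there, where an indifferent agent follows the search that the principal intends. It cannot be dropped. Take a single element of cost $1/4$ whose outcome is $(1,0)$ or $(0,1)$ with equal probability. Then $\opt=1/4$, but an agent who always withholds $(1,0)$ loses nothing by doing so and leaves the principal at most $0$.

\begin{definition}
A mechanism is an \emph{$\alpha$-factor strategy} if $\del\ge\alpha\,\opt$. It is \emph{agent-agnostic} if it achieves this without depending on the agent's values or their distributions. The \emph{delegation gap} of a class of instances is the infimum, over the class, of the best achievable factor.
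\end{definition}

\subsection{Model Variants}

The \emph{binary model} is the case of the standard model in which the outcome of $i$ is $(x_i,y_i)$ with probability $p_i$ and $(0,0)$ otherwise.

In the \emph{free-agent model} the agent pays nothing. An \emph{$(\alpha,\delta)$-factor strategy} earns at least $\alpha\,\opt$ when the principal's costs are reduced to $(1-\delta)c_i$. Here $\opt$ is still computed with the original costs.

In the \emph{shared-cost model} the principal also announces shares $c_i'\in[0,c_i]$. A probe of $i$ then costs the agent $c_i'$ and the principal $c_i-c_i'$.

\subsection{Filters}

All our mechanisms have one form. A \emph{filter} consists of a set of values $A_i\subseteq(0,\infty)$ for each element and a downward-closed family $\F\subseteq\I$. It accepts $S$ exactly when $S\in\F$ and $X_i\in A_i$ for all $i\in S$. For a fixed filter, define
\[
O=\{i:A_i\ne\emptyset\},\qquad R=\{i:X_i\in A_i\},\qquad
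m_i=\E[X_i\one{i\in R}],\qquad s_i=\Pr[i\text{ is selectable}].
\]
We call the elements of $O$ \emph{open} and those of $R$ \emph{active}. A proposal is \emph{maximal} if it is inclusion-maximal among the subsets of $R$ that lie in $\F$.

A maximal proposal contains every element that is active and selectable, and the selectability of $i$ is independent of $X_i$. Hence, however a maximal proposal $S$ is chosen,
\begin{equation}\label{eq:maximal}
\E[X_i\one{i\in S}]\ge s_im_i.
\end{equation}

\begin{lemma}\label{lem:filter}
Suppose $P_\I$ has an $\alpha$-selectable greedy OCRS. For each of the inequalities
\[
\text{\rm(a)}\quad\sum_{i\in O}s_i(m_i-c_i)\ge\alpha\,\opt,
\qquad\qquad
\text{\rm(b)}\quad\sum_{i\in O}(s_im_i-\alpha c_i)\ge\alpha\,\opt,
\]
there is a filter that satisfies it and has $m_i>c_i$ for all $i\in O$. The filter does not depend on the agent's values, and its family $\F$ is one that the OCRS outputs.
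\end{lemma}

\begin{proof}
Fix an optimal non-delegated policy $\pi$ that is deterministic, ignores the agent's values, and never selects an element of value $0$. Given the values $z$ of the elements other than $i$, let $B_i(z)$ be the set of values of $i$ on which $\pi$ selects $i$. Since $z$ determines whether $\pi$ probes $i$, the contribution of $i$ conditioned on $z$ is either $0$ or
\[
v_i(z)=\E[X_i\one{X_i\in B_i(z)}]-c_i.
\]
Now draw a fresh, independent sample $z$ for each $i$. Set $A_i=B_i(z)$ if $v_i(z)>0$, and $A_i=\emptyset$ otherwise. Open elements have $m_i-c_i=v_i(z)>0$, and only nonpositive contributions have been discarded. Therefore
\[
\E\Big[\sum_{i\in O}(m_i-c_i)\Big]\ge\opt.
\]

Over the samples and the true values together, the elements are active independently, with probabilities $q_i\le\Pr[\pi\text{ selects }i]$. The policy $\pi$ selects a feasible set and $\I$ is downward-closed, so $q\in P_\I$. Draw $\F$ independently from the OCRS for $q$. The selectability of $i$ depends only on $\F$ and the pairs $(A_j,X_j)$ with $j\ne i$, so $\E[s_i\mid A_i]\ge\alpha$.

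Since $A_i$ determines both $m_i$ and whether $i$ is open, the left sides of (a) and (b) each have expectation at least $\alpha\,\E[\sum_{i\in O}(m_i-c_i)]\ge\alpha\,\opt$. Each inequality thus holds for some draw of the filter. The agent's values play no part in this choice.
\end{proof}

\section{Standard Model Delegation}\label{sec:binary}

We begin with Theorem 4.3 of \cite{BDP}. Its guarantee does not depend on how the agent breaks ties.

\begin{theorem}\label{thm:binary}
In the binary model with a matroid constraint, there is a $1/4$-factor strategy.
\end{theorem}

\begin{proof}
Use the filter of Lemma~\ref{lem:filter}(a) with the matroid scheme of \cite{FSZ}, so that $\alpha=1/4$ and $\F$ is a matroid. An open element is active exactly when its outcome is $(x_i,y_i)$, so $m_i=p_ix_i$. Let $w_i=y_i-c_i/p_i>0$. By \eqref{eq:blind}, every policy has $\Pr[i\in S]\le p_i\Pr[i\in\prob]$, and hence
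\[
\E[Y(S)-c(\prob)]\le\E[w(S)]\le\E\Big[\max_{I\in\F,\ I\subseteq R}w(I)\Big].
\]
The matroid greedy algorithm makes both inequalities tight: scan the open elements by decreasing $w_i$, probe $i$ if $S\cup\{i\}\in\F$, and add it if it is active. So both are tight for every best response. Tightness of the first gives $c_i\Pr[i\in\prob]=(c_i/p_i)\Pr[i\in S]$ for all $i$. Tightness of the second makes $S$ maximal almost surely, so $\Pr[i\in S]\ge s_ip_i$ for open $i$ by \eqref{eq:maximal}. Therefore
\[
\del=\sum_{i\in O}(x_i-c_i/p_i)\Pr[i\in S]\ge\sum_{i\in O}s_i(m_i-c_i)\ge\tfrac14\,\opt.\qedhere
\]
\end{proof}

\section{Free-Agent Model}

Next is Theorem 5.2 of \cite{BDP}. Here the principal can afford a probe of every open element.

\begin{theorem}\label{thm:free}
If $P_\I$ has an $\alpha$-selectable greedy OCRS, then the free-agent model has an agent-agnostic $(\alpha,\delta)$-factor strategy for every $\delta\ge1-\alpha$.
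\end{theorem}

\begin{proof}
Use the filter of Lemma~\ref{lem:filter}(b). One best response probes exactly the open elements, takes an acceptable set of largest $Y$-value, and extends it to a maximal one. By \eqref{eq:maximal} and $1-\delta\le\alpha$,
\[
\del\ge\sum_{i\in O}\big(s_im_i-(1-\delta)c_i\big)\ge\alpha\,\opt.\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:free}
The free-agent model has agent-agnostic $(\alpha,1-\alpha)$-factor strategies with $\alpha=1/4$ for matroids, $\alpha=1/(2e)$ for matchings, and $\alpha=3/2-\sqrt2$ for knapsacks.
\end{corollary}

\section{Shared-Cost Model}

We now prove the main theorem. It is Theorem 6.1 of \cite{BDP} with $\alpha$ in place of $\alpha/2$.

\begin{theorem}\label{thm:shared}
If $P_\I$ has an $\alpha$-selectable greedy OCRS, then the shared-cost model has an $\alpha$-factor strategy.
\end{theorem}

\begin{proof}
Use the filter of Lemma~\ref{lem:filter}(a), and set
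\[
d_i=\E[Y_i\one{i\in R}],\qquad c_i'=\min\{c_i,d_i\},\qquad H=\{i:d_i>c_i\}\subseteq O.
\]
The principal pays nothing for probes in $H$, and $c_i'=d_i$ outside $H$. Consider the following policy for the agent.
\begin{enumerate}
\item Run a policy that is best for the agent among those that probe only in $H$. Let $V$ be its expected utility, and let $S$ be the set it would propose.
\item Visit the open elements in a fixed order. Whenever $S\cup\{i\}\in\F$, probe $i$ if it is still unprobed, and add it to $S$ if it is active. At the end, propose $S$, which is now maximal.
\end{enumerate}

\emph{This policy is a best response.} Under any policy, an element $i\notin H$ contributes at most $\Pr[i\in\prob]\,(d_i-c_i')=0$ to the agent, by \eqref{eq:blind}. The elements of $H$ together contribute at most $V$. Indeed, the agent could earn their contribution without probing outside $H$, by sampling imaginary outcomes for the other elements and omitting those elements from the proposal. The proposal remains acceptable because $\F$ is downward-closed. So no policy earns more than $V$. Ours earns $V$ in phase~1 and loses nothing in phase~2, where a new probe gains $d_i-c_i'\ge0$ in expectation and adding an already probed element gains $Y_i\ge0$.

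\emph{Each open element contributes at least $s_i(m_i-c_i)$ to the principal.} An element $i\in H$ costs the principal nothing, so it contributes at least $s_im_i$ by \eqref{eq:maximal}. An open element $i\notin H$ can be probed only in phase~2, and is then kept whenever it is active. By \eqref{eq:blind}, it contributes at least $\Pr[i\in\prob]\,(m_i-c_i)$. Here $m_i>c_i$, and $\Pr[i\in\prob]\ge s_i$ because a selectable element always passes the test $S\cup\{i\}\in\F$.

No other element is probed, so $\del\ge\sum_{i\in O}s_i(m_i-c_i)\ge\alpha\,\opt$.
\end{proof}

Each of the following constants is twice the corresponding one in \cite{BDP}.

\begin{corollary}\label{cor:shared}
The shared-cost model has $\alpha$-factor strategies with $\alpha=1/4$ for matroids, $\alpha=1/(2e)$ for matchings, and $\alpha=3/2-\sqrt2$ for knapsacks.
\end{corollary}

\section{Open Questions}

The argument leaves several questions unanswered.
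\begin{itemize}
\item Like the theorems of \cite{BDP}, ours assert that a strategy exists. Lemma~\ref{lem:filter} consults an optimal policy and then averages. When can an equally good deterministic filter be computed in polynomial time?
\item What is the exact shared-cost delegation gap for matchings and for knapsacks?
\item Without probing costs, delegation achieves a constant factor for every downward-closed constraint \cite{BHKS}. Is the same true in the shared-cost model?
\end{itemize}

\appendix

\section{The Optimal Constant for Matroids}

For matroids, a different filter gives a better constant with the same analysis of the agent. This extension relies on two outside results. Let $\tau_i\in(0,\infty]$ be the least solution of $\E[(X_i-\tau_i)_+]=c_i$, and let $Z_i=\min\{X_i,\tau_i\}$.
\begin{itemize}
\item Singla \cite{Singla} shows that $\opt\le\E[\max_{I\in\I}Z(I)]$.
\item Abdi et al.\ \cite[Theorem~1.1 and the algorithm attaining it]{ABHM} show the following for any matroid $\I$ and any independent, nonnegative, integrable values $Z_i$. There are thresholds $t_i\ge0$ and a matroid $\F\subseteq\I$ such that, if $S$ is the least valuable maximal member of $\F$ inside $\{i:Z_i\ge t_i\}$, then $\E[Z(S)]\ge\frac12\E[\max_{I\in\I}Z(I)]$.
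\end{itemize}

\begin{proposition}
For matroid constraints, the shared-cost and binary models have $1/2$-factor strategies. The shared-cost delegation gap of matroids is exactly $1/2$.
\end{proposition}

\begin{proof}
Use the filter with this $\F$ and $A_i=\{x>0:\min\{x,\tau_i\}\ge t_i\}$. A maximal proposal $S$ extends to a maximal member of $\F$ inside $\{i:Z_i\ge t_i\}$ by adding only elements with $Z_i=0$. Hence $\E[Z(S)]\ge\frac12\opt$, however $S$ is chosen. An open element is active whenever $X_i>\tau_i$, so
\[
m_i-c_i=\E[X_i\one{i\in R}]-\E[(X_i-\tau_i)_+]=\E[Z_i\one{i\in R}].
\]

In the shared-cost model, take the shares and the best response from the proof of Theorem~\ref{thm:shared}. That construction applies to any filter and ends with a maximal proposal. An element $i\in H$ contributes $\E[X_i\one{i\in S}]\ge\E[Z_i\one{i\in S}]$. An open element $i\notin H$ contributes at least $\Pr[i\in\prob]\,(m_i-c_i)=\E[Z_i\one{i\in S}]$. Thus $\del\ge\E[Z(S)]$.

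In the binary model, $\tau_i=x_i-c_i/p_i$, and an open element is active exactly when its outcome is $(x_i,y_i)$. The proof of Theorem~\ref{thm:binary} shows that every best response is maximal and gives the principal $\sum_{i\in O}\tau_i\Pr[i\in S]=\E[Z(S)]$.

Finally, Proposition~6.3 of \cite{BDP} gives, for each $\varepsilon>0$, a rank-one shared-cost instance on which no strategy has a factor above $1/2+\varepsilon$.
\end{proof}

\end{document}
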